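\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\E{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\C{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\ud{{\mathrm d}}

\title{Transience of once-reinforced random walk\\ on subgraphs of the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study once-reinforced random walk, in which an edge has weight $1$ until it is
first crossed and weight $a$ afterwards. We construct a subgraph of $\Z^2$ on which
the walk is transient for every $a\neq1$, so that reinforcement of any strength can
destroy recurrence. On a periodic subgraph of a strip, the walk can be recurrent for
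weak reinforcement, ballistic for intermediate reinforcement, and recurrent again for
strong reinforcement. We also show that, among nondecreasing reinforcement rules, only
the linear ones preserve the recurrence of every graph. The main tool is a recurrence
classification for periodic chains of finite graphs, obtained by rescaling the local
times at the cut vertices to a process with asymptotically zero drift.
\end{abstract}

\section{Introduction}

This paper concerns reinforced random walks on graphs that are recurrent for simple
random walk. In the once-reinforced random walk (ORRW) of Davis \cite{davis}, the
walker leaves its current vertex along an edge chosen with probability proportional
to its weight. The weight is $1$ if the edge has never been crossed, and $a$ otherwise.

When $a>1$ the walker prefers ground that it has already covered, and one expects
this to help it return. There are two natural ways to make the expectation precise.
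\begin{itemize}
\item[(Q1)] If simple random walk on a graph is recurrent, is ORRW recurrent for
every $a>1$?
\item[(Q2)] On a given graph, does recurrence for some $a\geq1$ imply recurrence for
all larger $a$?
\end{itemize}
A positive answer to either would prove two long-standing conjectures: that ORRW with
$a>1$ is recurrent on $\Z^2$, and on $\Z\times\Gamma$ for every finite connected
graph $\Gamma$ (see \cite{sellke,kss,ks}). For \emph{linear} reinforcement the
analogues of (Q1) and (Q2) were answered positively by Poudevigne-Auboiron
\cite{pou}. For ORRW the questions have, to our knowledge, remained open.

We show that both answers are negative, already for subgraphs of $\Z^2$ of maximum
degree three. There is one such graph on which ORRW is transient for every $a\neq1$
(Theorem \ref{all}). There are periodic ones, of bounded width, with at least two
phase transitions in the range $a>1$ (Theorems \ref{periodic} and \ref{reenter}). We
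also prove a converse to the result of \cite{pou}: every non-linear nondecreasing rule
fails to be recurrent on some recurrent graph (Theorem \ref{linear}). We do not decide
the conjectures for $\Z^2$ and $\Z\times\Gamma$ themselves.

Informally, the examples work as follows. Attach a long arch to a line, and build its
left and right parts from different materials. The walker explores the arch from both
feet, and the asymmetry causes it, on average, to travel over the arch slightly more
often from left to right than from right to left. The effect stops once the arch is
fully explored, so each arch supplies a bounded push. Many nested arches supply a
large one.

Whether such pushes produce transience is a critical question. We treat it by the
method that Menshikov, Vachkovskaia and Wade \cite{mvw} applied to billiards in
tubes. They isolate an embedded chain whose jumps from $x$ have size $g(x)$, pass to
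the scale $x/g(x)$, and arrive at Lamperti's problem of a process with drift of order
$1/x$, to which semimartingale criteria apply. Here the embedded chain is the sequence
of local times at the cut vertices, and $g(x)=\sqrt x$. We use the reduction twice:
along the line, to classify the walk, and along each arch, to find where the two
explorations meet.

We end with some related work. Recurrence of ORRW on strips was proved for $a$ near
$1$ by Sellke \cite{sellke}. For large $a$ it was proved on $\Z\times\Gamma$ by Kious,
Schapira and Singh \cite{kss}, following Vervoort \cite{ver}. Transience is known on
regular trees \cite{dkl} and, for weak reinforcement, in high dimensions \cite{ek}. On
general trees there is a single critical parameter \cite{ks,cks}. The closest results
to ours are those of Amir, Benjamini, Gurel-Gurevich and Kozma \cite{abgk}. They show
that bounded, adaptively increasing conductances cannot make a recurrent tree
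transient, but can do so for $\Z^2$; their rule is designed for that purpose, whereas
ours is prescribed and has no preferred direction. Local-time chains for
self-interacting walks were developed by T\'oth \cite{toth}, and the thresholds in
Theorem \ref{class} are those familiar from excited random walks \cite{zer,bs,kz}.
Producing motion from asymmetry and irreversibility is the principle of a ratchet
\cite{rei}.

\section{Description of the model and results}

\subsection{Construction}

Graphs are connected, locally finite and without loops; multiple edges are allowed.
Given $w:\{0,1,\ldots\}\to(0,\infty)$, the \emph{$w$-reinforced walk}
$(\xi_n)_{n\geq0}$ chooses at each step an incident edge with probability proportional
to $w(k)$, where $k$ counts the earlier crossings of that edge in either direction.
ORRW is the case $w(0)=1$ and $w(k)=a>0$ for $k\geq1$. The walk is \emph{recurrent} if
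a.s.\ it visits every vertex infinitely often, and \emph{transient} if a.s.\ it visits
every vertex finitely often. A graph is recurrent if its simple random walk is.

A \emph{block} is a finite graph $B$ with two distinct terminals $u,v$. The
\emph{chain} $B^\infty$ consists of copies $B_1,B_2,\ldots$ of $B$, with $v$ in $B_i$
identified with $u$ in $B_{i+1}$. Call this vertex $o_i$, and let $o_0$ be the terminal
$u$ of $B_1$. Walks on a chain start at $o_0$. Every chain is a recurrent graph.

Let $h$ be the function on $B$ with $h(u)=0$ and $h(v)=1$ that is harmonic elsewhere
for unit conductances. Run ORRW on $B$ alone, starting from $u$, and orient each edge in
the direction of its first crossing. Let $D(B)$ be the sum of the increments of $h$ along
the oriented edges, and put
\begin{equation}\label{delta}
\delta=\delta(B,a):=(1-a)\,\E [D(B)].
\end{equation}
The position and the set of crossed edges form a finite Markov chain, so $\delta$ is a
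rational function of $a$, continuous on $(0,\infty)$. If $B$ is a path joining its
terminals, then $D(B)=1$ and $\delta=1-a$.

\subsection{Main results}

Our first result classifies ORRW on an arbitrary chain.

\begin{theo}\label{class}
Let $B$ be a block and $a>0$. Then ORRW on $B^\infty$ is
\begin{itemize}
\item[(i)] recurrent if $\delta\leq1$;
\item[(ii)] transient if $\delta>1$;
\item[(iii)] ballistic if $\delta>2$: that is, $n^{-1}\mathrm{dist}(o_0,\xi_n)$
converges a.s.\ to a positive constant.
\end{itemize}
\end{theo}

The example of a path suggests that $\delta<0$ whenever $a>1$. This is false.

\begin{theo}\label{periodic}
For every compact $I\subset(0,\infty)\setminus\{1\}$ there is a block $B$ such that
$\delta(B,a)\geq3$ for all $a\in I$, and $B^\infty$ is a subgraph of a strip
$\Z\times\{0,\ldots,H\}$ with maximum degree $3$. In particular, ORRW on $B^\infty$ is
ballistic for all $a\in I$.
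\end{theo}

Together with the next result, this gives a negative answer to (Q2).

\begin{theo}\label{reenter}
For every block $B$, ORRW on $B^\infty$ is recurrent for all $a$ close enough to $1$,
and for all $a$ large enough.
\end{theo}

If periodicity is dropped, one graph serves for all parameters at once.

\begin{theo}\label{all}
There is a subgraph of $\Z^2$ with maximum degree $3$ on which ORRW is transient for
every $a\in(0,\infty)\setminus\{1\}$.
\end{theo}

Finally we consider general rules. Call $w$ \emph{linear} if $w(k)=w(0)+kd$ for some
$d\geq0$ and all $k$.

\begin{theo}\label{linear}
Let $w$ be nondecreasing. The $w$-reinforced walk is recurrent on every infinite
recurrent graph if and only if $w$ is linear. If $w$ is not linear and
$\sum_k1/w(k)=\infty$, there is a recurrent graph on which the walk tends to infinity
with positive probability.
\end{theo}

The `if' part is due to \cite{pou}. The graphs used for the converse have multiple
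edges and unbounded degrees.

\subsection{Open problems}

Our examples have no reflection symmetry. They show that a proof of recurrence on
$\Z^2$ or on strips must use more than planarity, growth or effective resistance. We do
not know whether ORRW with $a>1$ can be transient on a recurrent vertex-transitive
graph, nor whether Theorem \ref{linear} holds within graphs of bounded degree. For
$1<\delta<2$ we expect the displacement on a chain to be of order $n^{\delta/2}$.

Section \ref{lamperti} collects what we need on Lamperti's problem. Section
\ref{chains} proves Theorems \ref{class} and \ref{reenter}, Section \ref{examples}
proves Theorems \ref{periodic} and \ref{all}, and Section \ref{general} proves Theorem
\ref{linear}.

\section{Random maps and the Lamperti problem}\label{lamperti}

\subsection{Introduction and results}

A \emph{random map} is a random nondecreasing right-continuous function
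$G:[0,\infty)\to[0,\infty)$. We say that $G$ has \emph{type} $\kappa$, with constants
$C,c>0$, if for all $z\geq0$ the increment $\Delta=G(z)-z$ satisfies
\begin{equation}\label{type}
|\E\Delta-\kappa|\leq Ce^{-cz},\qquad
|\E\Delta^2-2z|\leq C(1+z)^{1/2},\qquad
\E\Delta^6\leq C(1+z)^3 .
\end{equation}

\begin{proposition}\label{crit}
Let $G_1,G_2,\ldots$ be i.i.d.\ of type $\kappa$, let $Z_0=z$, and let
$Z_n=G_n(Z_{n-1})$. Below, $K<\infty$ depends only on $C$, $c$ and $\eps>0$.
\begin{itemize}
\item[(i)] If $\kappa\leq1$, then $\liminf_n Z_n<\infty$ a.s.
\item[(ii)] If $\kappa\leq-2\eps$, the hitting time of $[0,K]$ has mean at most
$z/\eps$, and $\liminf_n n^{-1}\sum_{i<n}\Pr[Z_i\leq K]>0$.
\item[(iii)] If $\kappa\leq-1-\eps$ and $z=0$, then $n^{-1}\sum_{i<n}\E Z_i\leq K$ for
all $n\geq1$.
\end{itemize}
\end{proposition}

The second result describes a composition of maps of two different types.

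\begin{proposition}\label{limit}
For each $n$, let $G_1,\ldots,G_{k_n}$ be independent random maps, whose laws may depend
on $n$. Let the first $j_n$ have type $\kappa_n'$ and the others type $\kappa_n''$, all
with the same constants. Suppose that $j_n/n\to x$, $k_n/n\to y$,
$\kappa'_n\to\kappa'>0$ and $\kappa''_n\to\kappa''>0$. Suppose also that there are
$\eps_k\to0$, not depending on $n$, with
\begin{equation}\label{null}
\E\exp\{-c\,G_{i+1}\circ\cdots\circ G_{i+k}(0)\}\leq\eps_k
\end{equation}
whenever these $k$ maps belong to the same group. Then for $\lambda>0$,
\[
\E\exp\{-\lambda\, G_1\circ\cdots\circ G_{k_n}(0)/n\}
\to(1+\lambda x)^{\kappa''-\kappa'}(1+\lambda y)^{-\kappa''}.
\]
\end{proposition}

\subsection{Remarks on the literature}

Proposition \ref{crit} is a version of Lamperti's criteria \cite{lamp1,lamp2}; for the
boundary case $\kappa=1$ see \cite{mai}. With a single type, Proposition \ref{limit} is
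the gamma limit law of \cite{lamp3}. We give proofs because our jumps are unbounded,
unlike those in \cite{mvw}, and because we need two types and uniform constants.

\subsection{Proofs of Propositions \ref{crit} and \ref{limit}}

\begin{proof}[Proof of Proposition \ref{crit}]
(i) We rescale. Let $y=\sqrt z\geq2$, $\theta=\sqrt{G(z)}-y$ and $\mu_k=\E\theta^k$.
Since $|\theta|\leq|\Delta|/y$, the sixth moment of $\theta$ is bounded in $y$. Taking
expectations of $\Delta=2y\theta+\theta^2$ and of its square gives
\[
\mu_2=\tfrac12+O(y^{-1}),\qquad 2y\mu_1-\mu_2=\kappa-1+O(y^{-1}).
\]
Put $\ell=\log(2+y)$ and $f(y)=\ell^{1/2}$. The remainder in the second-order Taylor
expansion of $f(y+\theta)$ is $O(\ell^{1/2}|\theta|^3y^{-3})$. For $|\theta|\leq y/2$
this follows from a bound on $f'''$, and otherwise each term of the expansion, and
$f(y+\theta)$ itself, is of at most this order. Hence
\[
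\E f(y+\theta)-f(y)=\frac{\kappa-1}{4y^2\ell^{1/2}}-\frac1{16y^2\ell^{3/2}}
+O(y^{-3}\ell^{1/2}),
\]
which is negative for large $y$. So $f(\sqrt{Z_n})$, started at any fixed time and
stopped on entering a suitable bounded interval, is a nonnegative supermartingale. It
converges, and thus $\Pr[Z_n\to\infty]=0$.

(ii) For suitable $K,C'$ we have $\E\Delta\leq-\eps+C'\1\{z\leq K\}$. Sum this up to the
hitting time, or up to time $n$, and use $Z_n\geq0$.

(iii) We have $\E[G(z)^2-z^2]=2(\kappa+1)z+O((1+z)^{1/2})\leq C'-\eps z$. Sum up to
time $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
We first show that if $G$ has type $\kappa$ then, uniformly in $z\geq0$ and
$t\in(0,1]$,
\begin{equation}\label{laplace}
\E e^{-tG(z)}=(1-\kappa t)e^{-tz/(1+t)}+O(t^{3/2}+te^{-cz}).
\end{equation}
Expand $e^{-t(z+\Delta)}$ to second order in $\Delta$. The remainder is at most
$t^3|\Delta|^3(e^{-tz/2}+\1\{|\Delta|>z/2\})$, which has mean $O(t^{3/2})$ by
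\eqref{type}. So the left side of \eqref{laplace} is
$e^{-tz}(1-\kappa t+t^2z)+O(t^{3/2}+te^{-cz})$. The main term here differs from that in
\eqref{laplace} by $O(t^2)$.

Let $Y_i=G_{i+1}\circ\cdots\circ G_{k_n}(0)$, with $Y_{k_n}=0$. Put
$t_i=\lambda/(n+\lambda i)$, so that $t_i=t_{i-1}/(1+t_{i-1})$, and
$\psi_i=\E e^{-t_iY_i}$. If $\kappa_{(i)}$ is the type of $G_i$, then \eqref{laplace}
gives
\[
\psi_{i-1}=(1-\kappa_{(i)}t_{i-1})\psi_i+O(n^{-3/2}+n^{-1}\E e^{-cY_i}).
\]
By monotonicity and \eqref{null}, $\E e^{-cY_i}\leq\eps_k$ for all but $2k$ indices.
Therefore $\psi_0=\prod_i(1-\kappa_{(i)}t_{i-1})+o(1)$. The product converges to
\[
\exp\Big\{-\int_0^x\frac{\kappa'\lambda\,\ud r}{1+\lambda r}
-\int_x^y\frac{\kappa''\lambda\,\ud r}{1+\lambda r}\Big\},
\]
which is the stated limit.
\end{proof}

\section{Proofs for chains of blocks}\label{chains}

\subsection{Preliminaries}

We use the continuous-time process $X$ that crosses each edge at its current vertex at
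a rate equal to the weight of the edge. Its jump chain is ORRW. The transition
probabilities at each vertex are bounded below, so a.s.\ either every vertex is visited
infinitely often or none is. Constants in this section are uniform for $a$ in compact
subsets of $(0,\infty)$.

Suppose that a graph is made of edge-disjoint connected pieces, joined at single
vertices, with every cycle contained in one piece. Then the walk always re-enters a piece
where it left it. So $X$ can be built from \emph{independent} walks on the pieces, each
started at the vertex where its piece is first entered. The clock of a piece runs exactly
when $X$ is in it, and $X$ follows whichever walk jumps. This gives the correct jump
rates, and we call it the \emph{gluing construction}.

Now consider $X$ on a block $B$. Let $\C$ be the effective conductance between the
terminals, and let $\Lambda\geq1$ be the sum over edges of the absolute increments of
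$h$. Define the local time
\[
L_t(x):=a\,\C\int_0^t\1\{X_r=x\}\,\ud r .
\]
For a function $f$ on the vertices, let $D^f_t$ be the sum of the increments of $f$ along
the first crossings made by time $t$. Then $|D^h_t|\leq\Lambda$, and $D^h_\infty=D(B)$ if
$X_0=u$. The martingale in the next lemma is of the kind used in \cite{sellke,ver}.

\begin{lm}\label{mart}
For any starting vertex,
\[
M_t:=h(X_t)-h(X_0)+(a-1)D_t^h-L_t(u)+L_t(v)
\]
is a martingale. If $\sigma$ is a stopping time with finite mean, then $\E M_\sigma=0$
and $\E M_\sigma^2=2\E L_\sigma(v)+O(\Lambda)$, where the implied constant does not
depend on $B$.
\end{lm}

\begin{proof}
Let $\cL f(x)$ be the sum of the increments of $f$ along the edges leaving $x$. A crossed
edge is used at rate $a$, and changes $f(X)+(a-1)D^f$ by the increment of $f$. An
uncrossed edge is used at rate $1$, and changes it by $a$ times that increment. Hence
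\begin{equation}\label{Mf}
f(X_t)-f(X_0)+(a-1)D^f_t-a\int_0^t\cL f(X_r)\,\ud r
\end{equation}
is a martingale. Since $\cL h=\C(\1_u-\1_v)$, the choice $f=h$ gives $M$. The jump rates
and sizes are bounded, so optional stopping at $\sigma$ is valid in $L^2$.

Let $q(x)$ be the sum of the squared increments of $h$ along the edges at $x$. Then
$\langle M\rangle_t-a\int_0^tq(X_r)\,\ud r$ is $a^2-a$ times the compensator of the sum of
squared increments over first crossings. That sum is at most $\Lambda$, so
$\E M_\sigma^2=a\E\int_0^\sigma q(X_r)\,\ud r+O(\Lambda)$. Finally,
$\cL(h^2)=q-2\C\1_v$ and $|D^{h^2}|\leq2\Lambda$. So \eqref{Mf} with $f=h^2$ gives
$a\E\int_0^\sigma q(X_r)\,\ud r=2\E L_\sigma(v)+O(\Lambda)$.
\end{proof}

Start $X$ at $u$, let $\sigma_x(z)=\inf\{t:L_t(x)>z\}$, and define two random maps by
\[
F(z):=L_{\sigma_u(z)}(v),\qquad G(z):=L_{\sigma_v(z)}(u).
\]
Let $\nu(z)$ be the number of jumps in $[0,\sigma_v(z)]$.

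\begin{lm}\label{moments}
The map $F$ has type $\delta$, and $G$ has type $1-\delta$. Also $\E\nu(z)\leq C(1+z)$,
and the probability that some edge is uncrossed at time $\sigma_v(z)$ is at most
$Ce^{-cz}$.
\end{lm}

\begin{proof}
Let $\sigma=\sigma_x(z)$ with $x\in\{u,v\}$. In each unit interval of time, whatever the
past, there is a probability bounded below that the walk crosses every edge and spends
time at least $1/2$ at $x$. So the time to cross all edges has an exponential tail, and
$\E\sigma^3\leq C(1+z)^3$. Since $\sigma\geq z/(a\C)$, some edge is uncrossed at time
$\sigma$ with probability at most $Ce^{-cz}$. The rates are bounded, so the number of
jumps up to $\sigma$ also has third moment $O((1+z)^3)$. The Burkholder--Davis--Gundy
inequality then gives $\E M_\sigma^6\leq C(1+z)^3$.

For $x=u$ and $x=v$ respectively,
\[
F(z)-z=M_\sigma+(1-a)D_\sigma^h,\qquad G(z)-z=1-M_\sigma-(1-a)D^h_\sigma .
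\]
Here $D^h_\sigma$ is bounded and $(1-a)\E D^h_\sigma=\delta+O(e^{-cz})$. This yields the
first and third conditions in \eqref{type}. In both cases $\E L_\sigma(v)=z+O(1)$, so
Lemma \ref{mart} yields the second.
\end{proof}

\subsection{Proofs for recurrence classification}

Apply the gluing construction to $B^\infty$. Let $(F_i,G_i,\nu_i)$ be the i.i.d.\ objects
defined by the walks on the blocks $B_i$. At the first visit to $o_n$, the local time at
$o_n$ is $0$, and the walk on each $B_i$ with $i\leq n$ sits at its terminal $v$. Two of
these walks a.s.\ never jump together. Working backwards from $o_n$, the local time at
$o_i$ at that moment is
\begin{equation}\label{RK}
V_{i,n}:=G_{i+1}\circ\cdots\circ G_n(0),\qquad V_{n,n}:=0 .
\end{equation}
Thus $V_i:=\lim_nV_{i,n}$ is the total local time at $o_i$. It is infinite exactly when
$o_i$ is visited infinitely often.

\begin{proof}[Proof of Theorem \ref{class}]
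(i) Fix $z$, and put $z_0=z$, $z_n=F_n(z_{n-1})$. By Lemma \ref{moments} and Proposition
\ref{crit}(i), $\liminf z_n<\infty$ a.s. We have $F(y)=0$ if the first holding time is
long enough, so $\Pr[F(y)=0]$ is bounded below on bounded sets. By the conditional
Borel--Cantelli lemma, a.s.\ $z_n=0$ for some $n$. The definitions give $G(F(y))\geq y$,
so $G_i(z_i)\geq z_{i-1}$ and hence $V_{0,n}\geq z$. As $z$ is arbitrary, $V_0=\infty$
a.s.

(ii) The variable $Z_n=G_n\circ\cdots\circ G_1(0)$ has the law of $V_{0,n}$, which
increases to $V_0$. Since $G$ has type $1-\delta<0$, Proposition \ref{crit}(ii) shows
that $\Pr[V_0<\infty]>0$. The events $\{V_i<\infty\}$ coincide a.s., and $V_i$ depends
only on $G_{i+1},G_{i+2},\ldots$. So this probability is $1$, by Kolmogorov's zero--one
law.

(iii) Proposition \ref{crit}(iii) and monotone convergence give $\E V_0<\infty$. Since
$V_1$ is independent of $\nu_1$, it follows that $\bar\nu:=\E\nu_1(V_1)<\infty$. The
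number of steps needed to reach $o_n$ is $\tau_n=\sum_{i\leq n}\nu_i(V_{i,n})$, and for
fixed $k$,
\[
\sum_{i\leq n-k}\nu_i(V_{i,i+k})\leq\tau_n\leq\sum_{i\leq n}\nu_i(V_i).
\]
The summands on each side form a stationary ergodic sequence. By transience,
$V_{1,1+k}=V_1$ for large $k$, so $\E\nu_1(V_{1,1+k})\uparrow\bar\nu$. Hence
$\tau_n/n\to\bar\nu$ a.s. Between steps $\tau_n$ and $\tau_{n+1}$ the walk is within
distance $\tau_{n+1}-\tau_n=o(n)$ of $o_n$. So its speed is $\mathrm{dist}(u,v)/\bar\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reenter}]
The first claim follows from Theorem \ref{class}(i), since $\delta$ is continuous and
vanishes at $a=1$. For the second, it suffices to show that $\E D(B)$ has a positive
limit as $a\to\infty$.

Between first crossings, $X$ moves on the crossed edges at rate $a$, and its equilibrium
is uniform on the visited vertices. So, as $a\to\infty$, the sequence of first crossings
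converges in law to that of the following growth process. Initially only $u$ is visited,
and each uncrossed edge is crossed at rate $1$ from each of its visited endpoints.

In this process $D^h$ has drift $\sum_{x\ \mathrm{visited}}\cL h(x)$, because the two
terms belonging to a crossed edge cancel. The drift equals $\C$ until the time $T$ at
which $v$ is reached, and $0$ afterwards. Hence $\E D(B)\to\C\,\E T>0$.
\end{proof}

\section{Proofs for subgraphs of the square lattice}\label{examples}

Fix a compact set $I\subset(0,\infty)\setminus\{1\}$. In the construction we choose, in
this order, a cell size $m$, a fraction $s$, a number of arches $J$, and a height $n$.

\subsection{Two cells}

Let $m$ be even. The \emph{plain cell} is a path with $3m$ edges. The \emph{beaded cell}
$Q$ consists of a path with $m$ edges, a cycle with $4m$ edges, and another path with $m$
edges, the paths being attached at opposite vertices of the cycle. The terminals are the
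two ends. Both cells have conductance $1/(3m)$, have $\Lambda\leq4/3$, and are symmetric
under exchange of terminals. By Lemma \ref{moments}, the map $G$ has type $a$ for the
plain cell, and type
\[
b=b(a):=1+(a-1)\E D(Q)
\]
for the beaded cell.

\begin{lm}\label{cells}
For $m$ large enough, $b>a$ for all $a\in I$. Moreover, $b\leq1$ if $a<1$.
\end{lm}

\begin{proof}
By gluing, the cycle is explored as by ORRW on the cycle alone. Let $S_k$ count the
clockwise crossings among its first $k$ first crossings. When $1\leq k<4m$, the crossed
edges form an arc of resistance $k/a$. So the next first crossing has the same direction
as the last with probability $(1+k/a)/(2+k/a)=(k+a)/(k+2a)$.

Compare this with a P\'olya urn having initial weight $a$ on each direction. We claim that
the pair consisting of $S_k$ and the $k$th direction has the same law in both processes.
This is clear for $k=1$. If it holds for $k$ then, by exchangeability of the urn, given
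$S_k=j$ the $k$th direction is clockwise with probability $j/k$. The next is therefore
clockwise with probability
\[
\frac jk\cdot\frac{k+a}{k+2a}+\frac{k-j}k\cdot\frac a{k+2a}=\frac{j+a}{k+2a},
\]
as in the urn. This proves the claim. So $S=S_{4m}$ is binomial with parameters $4m$ and
$\beta$, where $\beta$ has the Beta$(a,a)$ law. (Beta laws of this kind are familiar from
perturbed Brownian motion \cite{pw}.)

Each of the two paths contributes $1/3$ to $D(Q)$. The clockwise and the anticlockwise
crossings each contribute $\frac13(1-|S/(2m)-1|)$. Thus $D(Q)\geq0$, which gives the last
assertion, and
\[
b-a=\frac{a-1}3\Big(1-2\E\Big|\frac S{2m}-1\Big|\Big)
=\frac{a-1}3\big(1-2\E|2\beta-1|\big)+O(m^{-1/2}).
\]
The density of $|2\beta-1|$ on $[0,1]$ is proportional to $(1-r^2)^{a-1}$. Its mean is
therefore less than $1/2$ if $a>1$, and greater than $1/2$ if $a<1$. So the main term is
positive, and it is continuous in $a$.
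\end{proof}

Fix such an $m$. Both cells have $\delta<1$, so $V_{0,k}\uparrow\infty$ on a chain of
either kind, by Theorem \ref{class}(i). Now $\E e^{-cV_{0,k}}$ is continuous in $a$, being
a Laplace functional of a finite Markov chain. By Dini's theorem, \eqref{null} holds for
both cells with $\eps_k$ independent of $a\in I$.

\subsection{Arches}

Let $s\in(0,1)$ and $J,n\geq1$. In $\Z^2$, take the \emph{base} path from $(-J-1,0)$ to
$(J+1,0)$. For $1\leq j\leq J$, add the \emph{arch} made of three straight segments,
\[
(-j,0)\to(-j,n+j)\to(j,n+j)\to(j,0),
\]
which has $N_j=2n+4j$ edges. Replace each edge of the base, and the first
$\lfloor sN_j\rfloor$ edges of arch $j$, by a plain cell. Replace all other edges by beaded
cells. Call the resulting block $B(n)$, with the ends of the base as terminals.

Dilate the picture by $3m$, and draw each cycle as a square of side $m$ centred at the
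midpoint of its edge. These squares are disjoint and meet no other cell. So $B(n)^\infty$
is a subgraph of a strip, with maximum degree $3$.

We now define the limiting contribution of one arch. Put $\kappa(y)=a$ for $y<s$ and
$\kappa(y)=b$ for $y>s$. For $y\in(0,1)\setminus\{s\}$, let $\Theta^+_y,\Theta^-_y$ be
independent, with the following Laplace transforms:
\begin{equation}\label{theta}
\begin{array}{c|c|c}
 & \E e^{-\lambda\Theta^+_y} & \E e^{-\lambda\Theta^-_y}\\[2pt] \hline
y<s & (1+\lambda y)^{-a} & (1+\lambda(1-s))^{a-b}(1+\lambda(1-y))^{-a}\\[2pt]
y>s & (1+\lambda s)^{b-a}(1+\lambda y)^{-b} & (1+\lambda(1-y))^{-b}
\end{array}
\end{equation}
These are limit laws from Proposition \ref{limit}. In each case one of them is a gamma law,
so $\Theta^+_y\neq\Theta^-_y$ a.s. Set
\[
p(y):=\Pr[\Theta_y^+<\Theta_y^-],\qquad
\varphi(s,a):=\int_0^1(1-\kappa(y))(2p(y)-1)\,\ud y .
\]

\begin{lm}\label{arch}
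Fix $s$ and $J$. If $n\to\infty$ along any sequence, and $a_n\to a$ in $I$, then
\[
\liminf\delta(B(n),a_n)\geq \tfrac12J\varphi(s,a)-|1-a| .
\]
\end{lm}

\begin{proof}
Consider one arch, with $N$ cells and junctions $x_0,\ldots,x_N$, numbered from its left
foot. On cell $i$, take the harmonic function equal to $0$ at $x_{i-1}$ and $1$ at $x_i$.
Let $D_i$ be the sum of its increments along the first crossings made by the walk on
$B(n)$. We shall show that, for $y\in(0,1)\setminus\{s\}$ and $i=\lceil yN\rceil$,
\begin{equation}\label{onecell}
(1-a_n)\E D_i\to(1-\kappa(y))(2p(y)-1).
\end{equation}

This implies the lemma. Indeed, the resistances of the arches tend to infinity, so the
function $h$ of $B(n)$ converges on the base to the linear one. The base therefore
contributes at most $1+o(1)$ in absolute value to $D(B(n))$, and the voltage across arch
$j$ tends to $j/(J+1)$. All cells have the same resistance, so that arch contributes its
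voltage times $N^{-1}\sum_iD_i$. As $|D_i|\leq4/3$, bounded convergence applies to
\eqref{onecell}, and $\sum_{j\leq J}j/(J+1)=J/2$.

To prove \eqref{onecell}, fix $k\geq1$. Split $x_{i+k}$ into two vertices, $x'$ in cell
$i+k$ and $x''$ in cell $i+k+1$. In the resulting graph $B'$ the arch has become two
chains, hanging from $x_0$ and $x_N$. The walks on $B(n)$ and $B'$ agree until $x'$ or
$x''$ is hit. Build the walk on $B'$ by gluing, the pieces being the cells of these two
chains and the rest of the graph. Measure local times in the normalization of the cells.

\emph{Step 1: the two feet have nearly equal local times.}
Apply Lemma \ref{mart} to $B'$ with terminals $x_0,x_N$. The conductance is bounded away
from $0$ and $\infty$, uniformly in $n$. So is $\Lambda$, because the base has a fixed
number of edges and each remaining arch contributes at most $4/3$. Let $\sigma$ be the time
at which $L(x_0)+L(x_N)$ reaches $KN$, for a fixed $K$. Doob's inequality gives
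\begin{equation}\label{feet}
\E\Big[\sup_{t\leq\sigma}|L_t(x_0)-L_t(x_N)|^2\Big]=O(N).
\end{equation}

\emph{Step 2: the race between the two chains.}
Let $x$ be either $x'$ or $x_{i-1}$. Let $\theta^+$ be the local time at $x_0$ when $x$ is
first hit, and let $\theta^-$ be the local time at $x_N$ when $x''$ is first hit. As in
\eqref{RK}, these are compositions of the maps $G$ of the cells on the two chains. They are
independent, and Proposition \ref{limit} gives
$(\theta^+,\theta^-)/N\Rightarrow(\Theta^+_y,\Theta^-_y)$.

At the hitting time $T$ of $\{x,x''\}$ we have $L_T(x_0)\leq\theta^+$ and
$L_T(x_N)\leq\theta^-$, with equality on the side that wins. By tightness and \eqref{feet},
$(L_T(x_0)-L_T(x_N))/N\to0$ in probability. So, outside an event of vanishing probability,
$x$ is hit first exactly when $\theta^+<\theta^-$. Thus
\begin{equation}\label{race}
\Pr[x\text{ is hit before }x'']\to p(y).
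\end{equation}

\emph{Step 3: the contribution of cell $i$.}
Let $A^+$ be the event that $x'$ is hit before $x''$, and let $A^0\supseteq A^+$ be the
event that $x_{i-1}$ is hit before $x''$. By \eqref{race}, both probabilities tend to
$p(y)$. Let $D_*$ be the variable $D$ of the independent walk on cell $i$. The event $A^0$
is decided before the clock of that cell starts, so it is independent of $D_*$. Hence
$\E[D_*;A^+]=p(y)\E D_*+o(1)$.

For large $n$, cells $i-k,\ldots,i+k$ are all of the same kind. When $x'$ is hit, the local
time at $x_i$ is $G_{i+1}\circ\cdots\circ G_{i+k}(0)$. By Lemma \ref{moments} and
\eqref{null}, all edges of cell $i$ have been crossed by then, except with probability
$O(\eps_k)$. When this happens and $A^+$ occurs, $D_i=D_*$. Since
$(1-a_n)\E D_*\to1-\kappa(y)$, we obtain
\[
(1-a_n)\E[D_i;A^+]=(1-\kappa(y))p(y)+O(\eps_k)+o(1).
\]

In $B(n)$, the event $A^+$ says that $x_{i+k}$ is first reached from the left along the
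arch. Let $A^-$ be the event that $x_{i-1-k}$ is first reached from the right. It is
disjoint from $A^+$. Repeat the argument with the cut at $x_{i-1-k}$. The cells are
symmetric, so $\Pr[A^-]\to1-p(y)$ and
\[
(1-a_n)\E[D_i;A^-]=-(1-\kappa(y))(1-p(y))+O(\eps_k)+o(1).
\]
Since $\Pr[A^+\cup A^-]\to1$, adding and then letting $k\to\infty$ proves \eqref{onecell}.
\end{proof}

It remains to show that a short plain section gives a push in the right direction.

\begin{lm}\label{push}
There is $s\in(0,1)$ such that $\inf_{a\in I}\varphi(s,a)>0$.
\end{lm}

\begin{proof}
By compactness, it suffices to show that $\liminf\varphi/s>0$ as $s\to0$ while $a$
converges in $I$. Let $\gamma,\gamma',\gamma''$ be independent gamma variables with unit
scale and shapes $b,b,b-a$. Put $p_0(y)=\Pr[y\gamma<(1-y)\gamma']$. By symmetry
$\int_0^1p_0=1/2$, so
\[
\varphi=(b-a)\int_0^s(2p-1)+2(1-b)\int_0^1(p-p_0).
\]
For $y<s$, \eqref{theta} shows that $\Theta^-_y$ stochastically dominates $(1-s)\gamma'$.
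So both $p$ and $p_0$ tend to $1$ uniformly on $(0,s)$, and
\begin{equation}\label{phi}
\varphi=(b-a)s+2(1-b)\int_s^1(p-p_0)+o(s).
\end{equation}
For $y>s$, take $\Theta^+_y$ independent of $\gamma',\gamma''$. By \eqref{theta},
$\Theta^+_y+s\gamma''$ has the law of $y\gamma$. Hence
\begin{equation}\label{diff}
p(y)-p_0(y)=\Pr[\Theta^+_y<(1-y)\gamma'\leq\Theta^+_y+s\gamma'']\geq0 .
\end{equation}
If $a<1$ then $b\leq1$, and \eqref{phi} gives $\varphi\geq(b-a)s+o(s)$, as required.

Suppose that $a>1$, so that $b>1$. Let $f_y$ be the density of $(1-y)\gamma'$. For fixed
$y$, these densities are bounded and equicontinuous as $b$ ranges over a compact subset of
$(1,\infty)$. Also $\Theta^+_y\Rightarrow y\gamma$. So \eqref{diff} gives, in terms of the
limiting parameters,
\[
s^{-1}(p(y)-p_0(y))\to(b-a)\,\E f_y(y\gamma).
\]
For domination, note that $f_y(x)\leq C\min\{(1-y)^{-1},x^{-1}\}$, and that for $y>s$,
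\[
\E[1/\Theta^+_y]=\int_0^\infty\E e^{-\lambda\Theta^+_y}\,\ud\lambda
\leq\int_0^\infty(1+\lambda y)^{-a}\,\ud\lambda=\frac1{(a-1)y}.
\]
Thus $s^{-1}(p-p_0)$ is bounded on $(s,1)$, uniformly in $s$. The substitution
$x=y\gamma/(1-y)$ shows that
\[
\int_0^1\E f_y(y\gamma)\,\ud y=\E\Big[\frac1{\gamma+\gamma'}\Big]=\frac1{2b-1}.
\]
By \eqref{phi},
\[
\frac{\varphi}s\to(b-a)\Big(1-\frac{2(b-1)}{2b-1}\Big)=\frac{b-a}{2b-1}>0. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{periodic} and \ref{all}}

\begin{proof}[Proof of Theorem \ref{periodic}]
Take $s$ from Lemma \ref{push}, and choose $J$ so that
$\frac12J\varphi(s,a)-|1-a|\geq4$ on $I$. If for each $n$ some $a_n\in I$ had
$\delta(B(n),a_n)<3$, a convergent subsequence would contradict Lemma \ref{arch}. So some
$B(n)$ has the required properties, and Theorem \ref{class}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
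Let $I_1\subseteq I_2\subseteq\cdots$ be compact sets with union
$(0,\infty)\setminus\{1\}$. Let $B^{(k)}$ be the block constructed above for $I_k$. Along
the horizontal axis, join $n_1$ copies of $B^{(1)}$, then $n_2$ copies of $B^{(2)}$, and so
on. This is a subgraph of $\Z^2$ with maximum degree $3$. We show how to choose the $n_k$.

Fix $k$, and let $Z$ be the chain driven by the maps $G$ of $B^{(k)}$. Write $\Pr_z$ for
its law from $z$. The constants that follow depend on $k$ but not on $a\in I_k$. The maps
have type at most $-2$. So, by Proposition \ref{crit}, the chain started from $z$ hits some
interval $[0,K]$ in mean time at most $z$, and $\E V_0\leq C$. By monotonicity,
\[
\Pr[G(0)\geq K]\;\Pr_K[Z_j>t]\leq\Pr_0[Z_{j+1}>t]\leq C/t .
\]
The first factor is bounded below, as one sees from the first holding time. The strong
Markov property and monotonicity now give
\begin{equation}\label{down}
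\Pr_z[Z_n>t]\leq z/n+C'/t .
\end{equation}

Undoing the normalization of local time only changes the constants in \eqref{down}.
Measuring in actual time, first choose every $t_k$ so that the second term is at most
$2^{-k}$ for $t=t_k$. Then choose $n_k$ so that the first term is at most $2^{-k}$ for
$z=t_{k+1}$ and $n=n_k$.

For $l\geq k$, let $W_{k,l}$ be the time spent at the first vertex of the $k$th stretch
before the $l$th stretch is reached. If $a\in I_k$ and $l>k$, then \eqref{RK} and
\eqref{down} give
\[
\Pr[W_{k,l}>t_k]\leq\Pr[W_{k+1,l}>t_{k+1}]+2^{1-k}.
\]
Since $W_{l,l}=0$, it follows that $\Pr[W_{k,l}>t_k]\leq2^{2-k}$ for all $l$. So the
probability that every vertex is visited infinitely often is at most $2^{2-k}$. Every
$a\neq1$ lies in $I_k$ for all large $k$, so this probability is zero.
\end{proof}

\section{Proofs for general reinforcement}\label{general}

Write $w_j=w(j)$. A \emph{link} is a block with terminals $u,v$ and two inner vertices
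$u',v'$. It has $k$ parallel edges from $u$ to $u'$, then $\rho$ from $u'$ to $v'$, and
$k'$ from $v'$ to $v$. Suppose that the $w$-reinforced walk has just stepped from $u$ into
an unused link. Let $\pi$ be the probability that it leaves at $v$. Define $\pi'$ in the
same way with the terminals exchanged. For simple random walk, $k\pi=k'\pi'$.

\begin{lm}\label{link}
If $w$ is nondecreasing and not linear, there is a link with $k\pi>k'\pi'$.
\end{lm}

\begin{proof}
Write $w_j=w_0+jd+\eta_j$, where $d=w_1-w_0$. Let $n\geq2$ be the least index with
$\eta_n\neq0$. Take $k'=2k$ with $k$ large, and $\rho\in\{1,2\}$. Put $x=(k+\rho)w_0$ and
$x'=(k'+\rho)w_0$.

A passage through the link is described by a word $\omega$ of odd length in the $\rho$
inner edges. Let $W(\omega)$ be the product of the weights of these edges at the moments
when they are used. Let $E_i$ be the sum, over the inner edges, of $\eta_j$ evaluated at
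their crossing counts after $i$ letters. For a walk entering from $u$, the total weight at
the current vertex after $i$ letters is $x+(i+1)d+E_i$ for even $i$, and $x'+id+E_i$ for
odd $i$. Therefore
\[
k\pi=kk'w_0\,T(x,x'),\qquad k'\pi'=kk'w_0\,T(x',x),
\]
where
\[
T(x,x')=\sum_\omega W(\omega)\prod_{i\leq|\omega|,\ i\text{ odd}}
\frac1{(x+id+E_{i-1})(x'+id+E_i)} .
\]

Let $q$ be the least odd integer with $q\geq n$. Words shorter than $q$ have all $E_i=0$,
and contribute symmetrically in $x,x'$. The probability of making $q+2$ inner steps is
$O(k^{-q-2})$, so words longer than $q$ contribute $O(k^{-q-3})$ to $T$. Expanding the
terms of length $q$ gives
\[
T(x,x')-T(x',x)=\frac{A_\rho}{(xx')^{(q+1)/2}}\Big(\frac1x-\frac1{x'}\Big)+O(k^{-q-3}),
\]
with
\[
A_\rho=\sum_{|\omega|=q}W(\omega)\sum_{i=0}^q(-1)^{i+1}E_i .
\]
If $A_\rho\neq0$, the main term has exact order $k^{-q-2}$.

Let $P=w_0\cdots w_{n-1}$. If $n$ is odd, then $A_1=P\eta_n\neq0$. If $n$ is even, then
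$A_1=Pw_n(\eta_{n+1}-\eta_n)$. Should this vanish, take $\rho=2$. The only words with
$E_{n+1}\neq E_n$ then use one edge $n$ times and the other once, but not last. There are
$2n$ of them, and $A_2=2nPw_0\eta_n\neq0$. In every case $k\pi\neq k'\pi'$ for large $k$.
Exchange the terminals if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We use the following result of \cite{pou}. If the random walk with conductances $(c_e)$ on
an infinite locally finite graph is recurrent, then so is the linearly edge-reinforced walk
with initial weights $(c_e)$ and unit increments. For linear $w$ with $d>0$, merging
parallel edges gives such a walk, with $c_e$ equal to $w_0/d$ times the multiplicity. The
case $d=0$ is trivial. This proves the `if' part.

If $\sum1/w_j<\infty$, the walk on the half-line stays on the first edge for ever with
positive probability, so it is not recurrent. Suppose now that $\sum1/w_j=\infty$ and that
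$w$ is not linear. Take the link of Lemma \ref{link}, and put
$3\eps=(k\pi-k'\pi')/(k+k')\in(0,1]$. For each $i\geq1$, join $o_{i-1}$ to $o_i$ by $i$
copies of the link in parallel. The resistances between successive $o_i$ are proportional
to $1/i$, so this graph is recurrent.

Since $w$ is nondecreasing and $\sum1/w_j=\infty$, every sojourn in a link ends a.s. Call
such a sojourn a \emph{move}, and let $o_{Y_t}$ be the position after $t$ moves. Let $N$ be
large, and condition on the event $\{Y_N=N\}$, which has positive probability. Let $\tau$
be the first $t\geq N$ at which one of the following holds:
\begin{itemize}
\item[(a)] $Y_t-Y_r<\eps(t-r)-r^{1/4}$ for some $r\in[N,t]$;
\item[(b)] some link has been entered three times.
\end{itemize}
For $N\leq t<\tau$ we have $Y_t\geq\eps t$, by taking $r=N$. If $o_i$ is visited at a time
$r\in[N,\tau)$, then $i\geq\eps N$ and $r\leq i/\eps$. All later visits before $\tau$ occur
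within $r^{1/4}/\eps$ moves. So $o_i$ is visited $O(i^{1/4})$ times before $\tau$.

At each such visit, all but $O(i^{1/4})$ of the adjacent links are unused, and each edge at
$o_i$ has been crossed at most four times. Hence the next increment of $Y$ has conditional
mean $3\eps+O(i^{-3/4})\geq2\eps$. The increments are at most $1$ in absolute value, so
$\exp\{-\eps(Y_t-\eps t)\}$, stopped at $\tau$, is a supermartingale for $t\geq N$. The
probability that $\tau<\infty$ through (a) is therefore at most
$\sum_{r\geq N}\exp\{-\eps r^{1/4}\}$.

Now fix a link between $o_{i-1}$ and $o_i$. From time $N$ until $\tau$ there are
$O(i^{1/4})$ opportunities to enter it, each with conditional probability $O(1/i)$. So it
is entered $j$ more times with probability $O(i^{-3j/4})$, for $j=2,3$. At most one of the
$i$ parallel links was used before time $N$, and only once. The probability that
$\tau<\infty$ through (b) is therefore at most
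$C\sum_{i\geq\eps N}(i\cdot i^{-9/4}+i^{-3/2})$.

Both bounds tend to $0$ as $N\to\infty$. So $\tau=\infty$ with positive probability, and on
that event $Y_t\to\infty$.
\end{proof}

\end{document}
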